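\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bx}{\bar\xi}
\newcommand{\gev}{\,\mbox{GeV}}
\newcommand{\Li}{\mathrm{Li}_2}

\begin{document}

\title{Rare kaon decays and the CKM matrix ---\\
the top-quark contribution at order $\alpha_s^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I determine the QCD correction of order $\alpha_s^2$ to the top-quark
function $X_t$, which governs $K\to\pi\nu\bar\nu$ and $B\to K\nu\bar\nu$ and
has so far been known to order $\alpha_s$. An identity valid to all orders
expresses $X_t$ through the known three-loop amplitude of $B_s\to\mu^+\mu^-$
and a ratio $R$ of two short-distance coefficients. The one-loop correction
to $R$ does not depend on the quark mass. At two loops I calculate the
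light-quark-loop term of $R$ for arbitrary mass. The rest of $R$ is fixed
exactly at zero mass and at first order in $m^2/Q^2$. The remainder beyond
this order is not calculated; I estimate its effect on $X_t$ as below
$0.001$. For $m_t(m_t)=162.83\gev$ one finds
$X_t=1.473\pm0.002_{\rm QCD}\pm0.002_{\rm EW}$, to be compared with the
present $1.462\pm0.017_{\rm QCD}\pm0.002_{\rm EW}$. The QCD uncertainty which
$X_t$ causes in $|V_{ts}V_{td}|$ and in the height of the unitarity triangle
drops from $1.2\%$ to $0.14\%$.
\end{abstract}

\section{Rare kaon decays in the Standard Model}

The decays $K^+\to\pi^+\nu\bar\nu$ and $K_L\to\pi^0\nu\bar\nu$ measure the
modulus and the phase of $\lambda_t=V_{ts}^*V_{td}$ with very small hadronic
uncertainties. They thereby determine the unitarity triangle from $s\to d$
transitions alone. Both are described by
\begin{equation}
H=\frac{4G_F}{\sqrt2}\,\frac{\alpha}{2\pi\sin^2\theta_W}
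\sum_{l=e,\mu,\tau}\left(\lambda_cX^l+\lambda_tX_t\right)
(\bar s_L\gamma_\mu d_L)(\bar\nu_{lL}\gamma^\mu\nu_{lL})+\mbox{h.c.}
\end{equation}
with $\lambda_c=V_{cs}^*V_{cd}$. The rates depend on $\lambda_t$ through the
product $\lambda_tX_t$, so that any relative error of $X_t$ is passed on to
$|\lambda_t|$. The charged mode is now measured to $20\%$,
$Br(K^+\to\pi^+\nu\bar\nu)=(9.6^{+1.9}_{-1.8})\cdot10^{-11}$ \cite{na62}.

The review \cite{n} reported the next-to-next-to-leading order (NNLO) QCD
calculation of the charm contribution $X^l$ \cite{bghn}, which left a
perturbative error of $1.0\%$ on $|V_{td}|$. The top contribution \cite{il}
is known only to next-to-leading order (NLO) in QCD \cite{bb,mu} and in the
electroweak interaction \cite{bgs1}. Brod, Gorbahn and Stamou find \cite{bgs2}
\begin{equation}
X_t=1.462\pm0.017_{\rm QCD}\pm0.002_{\rm EW}. \label{old}
\end{equation}
A different treatment of the NLO scale dependence gives an error of $0.004$
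\cite{bbgk}. Only the next order can decide between these estimates. In
\eq{old} the missing three-loop term is the largest theoretical uncertainty
of $K_L\to\pi^0\nu\bar\nu$. Its calculation was announced in \cite{bgs2}; I
know of no published result.

For the analogous function $Y_t$ of $B_s\to\mu^+\mu^-$ the three-loop term
was computed by Hermann, Misiak and Steinhauser \cite{hms}. In
Sect.~\ref{sect:box} I show how to convert their result into $X_t$. The
method relates an electroweak box to deep-inelastic sum rules, an idea known
from the radiative corrections to $\beta$ decay \cite{ms}. The numerical
consequences are discussed in Sect.~\ref{sect:num}. This is not a complete
three-loop calculation: one function, called $h$ in \eq{kappa}, is left
undetermined and enters the error as an estimate.

I use the five-flavour $\overline{\rm MS}$ coupling and the
$\overline{\rm MS}$ top mass, with
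\[
a=4a_s=\frac{\alpha_s(\mu)}{\pi},\qquad x=\frac{m_t^2(\mu)}{M_W^2},\qquad
L=\ln\frac{\mu^2}{m_t^2(\mu)},\qquad \beta_0=11-\frac23f ,
\]
where $f=5$ counts the massless flavours. Lepton masses are neglected. $X$ and
$Y$ denote $X_t$ and $Y_t$ without electroweak corrections.

\section{The neutrino box from the charged-lepton box}\label{sect:box}

\subsection{$X-Y$}

Both functions consist of a $Z$ penguin and a $W$ box:
\begin{equation}
X=Z+B_\nu,\qquad Y=Z+B_\ell .
\end{equation}
The penguin $Z$ is the same, since the $\bar sdZ$ vertex does not depend on
the lepton attached to it. In the notation of \cite{hms}, $Z=2C_A^Z$ and
$B_\ell=2C_A^W$. I use the Feynman gauge for the $W$, as is done there.

Gluons do not couple to the lepton line. All QCD effects in the box are
therefore contained in the product of the currents $\bar s_L\gamma_\mu q'_L$
and $\bar q'_L\gamma_\nu d_L$, through which the $W$ momentum $q$ flows. The
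internal quark $q'$ has mass $m=m_t$ or $m=0$. At leading power in the
external momenta only the operator $\bar s_L\gamma_\alpha d_L$ appears in the
expansion of this product, and it has no anomalous dimension. Write the
expansion as $\bar s_L\Gamma_{\mu\nu}d_L/q^2$ with
\begin{equation}
\Gamma_{\mu\nu}=-T_\perp\,g^\perp_{\mu\nu}\slashed q
+T_\parallel\,\frac{q_\mu q_\nu}{q^2}\slashed q
+T_{\rm mix}\,(q_\mu\gamma^\perp_\nu+q_\nu\gamma^\perp_\mu)
+T_A\,\gamma_{[\mu}\slashed q\gamma_{\nu]} . \label{ope}
\end{equation}
Here $\perp$ means transverse to $q$, and the last term is antisymmetrised in
all three Dirac matrices. The only other possible structure,
$q_\mu\gamma_\nu-q_\nu\gamma_\mu$, vanishes on contraction with the lepton
line. At tree level $\Gamma_{\mu\nu}=\xi\,\gamma_\mu\slashed q\gamma_\nu$ and
all four coefficients equal $\xi$, where
\begin{equation}
Q^2=-q^2,\qquad \xi=\frac{Q^2}{Q^2+m^2},\qquad \bx=1-\xi,\qquad
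L_\xi=-\ln\bx .
\end{equation}

The lepton line is $\gamma^\mu\slashed q\gamma^\nu$ for external neutrinos and
$\gamma^\nu\slashed q\gamma^\mu$ for external charged leptons. Contracting it
with \eq{ope} gives, between left-handed spinors,
\[
(3T_\perp+T_\parallel)\,\slashed q\otimes\slashed q
+2q^2\,(T_{\rm mix}\pm T_A)\,\gamma^\perp_\alpha\otimes\gamma_\perp^\alpha ,
\]
with the upper sign for neutrinos. The average over the direction of $q$
turns this into
$\frac14q^2(3T_\perp+T_\parallel+6T_{\rm mix}\pm6T_A)\,
\gamma_\alpha\otimes\gamma^\alpha$. It is convenient to define
\begin{equation}
T_\ell=\tfrac14\,(3T_\perp+T_\parallel+6T_{\rm mix}-6T_A),\qquad
T_\nu=\tfrac14\,(T_\ell+3T_A), \label{tl}
\end{equation}
both of which equal $\xi$ at tree level. The two $W$ propagators supply the
weight in
\begin{equation}
\av{F}\equiv\int_0^\infty\!dQ^2\,\frac{M_W^2}{(Q^2+M_W^2)^2}\,F(Q^2).
\end{equation}
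With superscripts $0$ and $t$ for $m=0$ and $m=m_t$, CKM unitarity gives
\begin{equation}
B_\nu=\av{T^0_\nu-T^t_\nu},\qquad B_\ell=\tfrac14\av{T^0_\ell-T^t_\ell}.
\label{boxes}
\end{equation}
The normalisation is that of the one-loop result
$B_\nu=4B_\ell=\av{\bx}$ \cite{il}. Each integral converges separately, so the
four-dimensional Dirac algebra is legitimate and no evanescent operators
occur. Hence, to all orders in $\alpha_s$,
\begin{equation}
X-Y=\tfrac34\av{T_A^0-T_A^t}=\tfrac34\av{R^0\,T^0_\ell-R^t\,T^t_\ell},
\qquad R\equiv\frac{T_A}{T_\ell}. \label{id}
\end{equation}
The second form is useful because $R$ is a much simpler function than $T_A$
or $T_\ell$.

\subsection{$R$ for massless quarks}

For $m=0$ the currents are conserved, and the Ward identity gives
$T_\parallel=T_{\rm mix}=1$. The coefficients $T_\perp$ and $T_A$ are those of
the unpolarised Bjorken sum rule and of the non-singlet
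Gross--Llewellyn~Smith sum rule. There are no singlet diagrams, because $s$,
$d$ and $q'$ are different flavours. For $\mu=Q$, and without top loops, one
has \cite{sr}
\begin{equation}
T_\perp^0=1-\frac23a-\Big(\frac{23}6-\frac{8f}{27}\Big)a^2,\qquad
T_A^0=1-a-\Big(\frac{55}{12}-\frac f3\Big)a^2 .
\end{equation}
Therefore
\begin{equation}
T^0_\ell=1+a+\Big(4-\frac{5f}{18}\Big)a^2,\qquad
R^0=1-2a+\Big(\frac72-\frac{11}{12}\beta_0\Big)a^2 . \label{r0}
\end{equation}

This permits a three-loop test of \eq{boxes}. Since $\av{\ln(Q^2/M_W^2)}=0$,
the light-quark box of \cite{hms} must be, for $\mu=M_W$ and $m_t\to\infty$,
\[
C_A^{W,c}=-\tfrac18\av{T_\ell^0}=-\tfrac18-\tfrac12a_s-\tfrac{47}9a_s^2 .
\]
The diagrammatic calculation gives $-1/8$, $-1/2$ and $-5.222$, see
Eqs.~(24) and (26) of \cite{hms}.

\subsection{$R$ at order $\alpha_s$}

The self energy of $q'$, the mass counterterm, the external legs and the
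matrix element of the local current multiply all structures in \eq{ope} by a
common factor. So does the longitudinal part of the gluon propagator. These
terms cancel in $T_A-T_\ell$. Two vertex diagrams and one ladder diagram
remain, and their contribution to $T_A-T_\ell$ is ultraviolet and infrared
finite.

Let $k$ be the gluon momentum and $N(p)=p^2-m^2$. For vanishing external quark
momenta the corrections to $\gamma_\mu\slashed q\gamma_\nu/N(q)$ are
\begin{equation}
-ig^2C_F\!\int\!\frac{d^4k}{(2\pi)^4k^2}\left\{
\frac{\gamma_\mu\big[-2\slashed q\slashed k\gamma_\nu(\slashed q+\slashed k)
+4m^2k_\nu\big]}{k^2N(q)N(q+k)}+\mbox{mirror}
+\frac{\gamma^\alpha\slashed k\gamma_\mu(\slashed q+\slashed k)\gamma_\nu
\slashed k\gamma_\alpha}{k^4N(q+k)}\right\}.
\end{equation}
Now average over the direction of $k_\perp$. Relative to the tree, a vertex
with a transverse or a longitudinal index receives the factor
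$v_{\perp,\parallel}/[k^2N(q+k)]$, with
\begin{equation}
v_\perp=2k\!\cdot\!q+2k^2-\tfrac43k_\perp^2,\qquad
v_\parallel=-2k\!\cdot\!q-2k^2+4k_\perp^2+4m^2\,\frac{k\!\cdot\!q}{q^2}.
\end{equation}
Thus $T_A$ and $T_\perp$ receive $2v_\perp$, $T_{\rm mix}$ receives
$v_\perp+v_\parallel$ and $T_\parallel$ receives $2v_\parallel$. By \eq{tl},
$T_\ell$ receives $2v_\parallel$. The ladder contributes the relative factor
$l_{A,\ell}\,N(q)/[k^4N(q+k)]$, with
\begin{equation}
l_A=2k^2\Big(1+\frac{k\!\cdot\!q}{q^2}\Big)-\tfrac43k_\perp^2,\qquad
l_\ell=-2k^2\Big(1+\frac{k\!\cdot\!q}{q^2}\Big)+4k_\perp^2 .
\end{equation}
For $l_\ell$ I have used the Fierz identity
$\gamma_\mu\slashed p\gamma_\nu\otimes\gamma^\nu\slashed q\gamma^\mu
=4\slashed q\otimes\slashed p$ of left-handed chains.

After the Wick rotation, with $K^2=-k^2$, the integration becomes
$-\frac a3\int dK^2$ times an angular average, which I denote by a bar. Choose
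units with $Q^2+m^2=1$ and set $E=-N(q+k)=1+K^2+2KQ\cos\theta$. The expansion
of $1/E$ in Chebyshev polynomials gives
\begin{equation}
\overline{1/E}=w,\qquad \overline{\cos\theta/E}=-\tfrac12KQw^2,\qquad
\overline{\sin^2\theta/E}=\tfrac14w\,(3-K^2Q^2w^2).
\end{equation}
Here $w$ and $y\equiv K^2w$ obey $\xi yw=y+w-1$, that is
$w=(1-y)/(1-\xi y)$. The variable $y$ runs from $0$ to $1$ as $K^2$ runs from
$0$ to $\infty$. The averaged factors are listed in Tab.~\ref{tab:one}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|cc}
 & vertices & ladder\\\hline
$T_A$ & $-w\,\big(\frac43+\frac23y+\frac23w-2\xi w\big)$ &
 $-\frac{w}{K^2}\big(\frac23-\frac23y+\frac13w\big)$\\
$T_\ell$ & $-w\,(4-2y+2\bx w)$ & $-\frac{w}{K^2}\,(2-w)$\\\hline
difference & $w\,\big(\frac83(1-y)+\frac43w\big)$ &
 $w^2\big(2-\frac43\xi w\big)$
\end{tabular}
\caption{One-loop integrands relative to the tree, after the angular average.}
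\label{tab:one}
\end{table}

Adding the two entries of the last row one finds
\begin{equation}
R=1-\frac a3\int_0^\infty\!dK^2\,wD,\qquad
D=\tfrac83(1-y)+\tfrac{10}3w-\tfrac43\xi w^2 . \label{kernel}
\end{equation}
For later use I insert a factor $(K^2)^{-t}$, $0<t<1$. With $K^2=y/w$ an
integration by parts gives
\[
\int_0^\infty\!dK^2(K^2)^{-t}y^iw^j
=\frac{i+j}{j+t-1}\int_0^1\!dy\,y^{i-t}w^{j+t-1},
\]
and therefore
\begin{equation}
J(t)\equiv\int_0^\infty\!dK^2(K^2)^{-t}wD
=\int_0^1\!dy\,\Big(\frac wy\Big)^t
\left[\frac{8(1-2y)}{3t}+\frac{20w}{3(1+t)}-\frac{4\xi w^2}{2+t}\right].
\end{equation}
Let $F_n=\int_0^1dy\,(w/y)^tw^n$. The derivatives of $y(1-y)(w/y)^t$ and of
$yw(w/y)^t$ integrate to zero, which implies
\[
\int_0^1\!dy\,\Big(\frac wy\Big)^t\frac{1-2y}{t}=\frac{3F_0-2F_1}{2-t},\qquad
\xi F_2=\frac{2(1+t\xi)}{1+t}F_1-F_0 .
\]
Hence
\begin{equation}
J(t)=\left[\frac8{2-t}+\frac4{2+t}\right]F_0
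-\left[\frac{16}{3(2-t)}-\frac{20}{3(1+t)}
+\frac{8(1+t\xi)}{(1+t)(2+t)}\right]F_1 .
\end{equation}
The two brackets equal $6+t$ and $(2+4\xi)\,t$ up to ${\cal O}(t^2)$. Further
$F_0=1+t\xi\phi+{\cal O}(t^2)$ and $F_1=\phi+{\cal O}(t)$, with
\begin{equation}
\phi(\xi)=\int_0^1\!dy\,w=\frac1\xi-\frac{\bx}{\xi^2}L_\xi,\qquad
\phi(0)=\tfrac12,\quad\phi(1)=1 .
\end{equation}
The result is
\begin{equation}
J(t)=6+t\,(1-2\bx\phi)+{\cal O}(t^2). \label{j}
\end{equation}
In particular $R=1-2a+{\cal O}(a^2)$ \emph{for every value of $m^2/Q^2$}.

By \eq{id} this means $X=Z+(4-6a)B_\ell$ at NLO. Inserting Eqs.~(24) and (41)
of \cite{hms} one obtains $X=X_0+a_sX_1$ with, for $L=0$,
\begin{align}
X_0&=\frac x8\left[\frac{x+2}{x-1}+\frac{3x-6}{(x-1)^2}\ln x\right],\nonumber\\
X_1&=\frac{x}{(x-1)^2}\left[\frac{4x^2+x-29}3+\frac{9-x^2}{x-1}\ln x
+(4-x^2)\,\Li\Big(1-\frac1x\Big)\right].
\end{align}
This is the known two-loop result \cite{bb,mu}, which thus already contains
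the mass independence of $R$ in integrated form. The one-loop mass corrections
to the individual sum rules were given in \cite{bvn}.

\subsection{Quark loops}

At order $\alpha_s^2$ a closed quark loop can only occur in the gluon
propagator. As usual \cite{bbb}, it is included by multiplying the integrand
of \eq{kernel} by
\begin{equation}
1+\frac{\beta_0a}4\Big(\ln\frac{\mu^2}{K^2}+\frac53\Big)+\frac a6\,\Pi,\qquad
\Pi=6\int_0^1\!dz\,z(1-z)\ln\Big[1+z(1-z)\frac{K^2}{m_t^2}\Big].
\end{equation}
The term with $\beta_0$ reproduces the dependence on $f$ exactly. The term
with $\Pi$ is the top loop, subtracted at $K=0$ as appropriate for the
five-flavour coupling. Using \eq{j} one finds
\begin{equation}
R=1-2a+a^2\left[\kappa(\xi)-\frac{\beta_0}{12}
\Big(11+6\ln\frac{\mu^2}{Q^2+m^2}-2\bx\phi\Big)-\frac{\Omega}{18}\right],
\qquad \Omega=\int\!dK^2\,wD\,\Pi . \label{r}
\end{equation}
This equation defines $\kappa$, which is independent of $f$ and $\mu$. For
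$\xi=1$ the $\beta_0$ term agrees with \eq{r0}, and one reads off
$\kappa(1)=7/2$.

The top loop is small and it suffices to bound it. In the units used above
$1-y\le w\le\min(1,1/K^2)$, so that $0\le D\le6w$ and
$\int dK^2\,K\,wD\le16$. Concavity of the logarithm gives
$0\le\Pi\le\ln[1+K^2/(5m_t^2)]\le K/(\sqrt5\,m_t)$. Consequently both
$\Omega^0$ and $\xi\Omega^t$ lie between $0$ and $16Q/(\sqrt5\,m_t)$. With
$\av Q=\pi M_W/2$ one has
\begin{equation}
\big|\av{\Omega^0-\xi\Omega^t}\big|\le\frac{8\pi}{\sqrt{5x}} . \label{omega}
\end{equation}

\subsection{$\kappa'$ from the charm sector}

The slope of $\kappa$ at $\xi=1$ can be extracted from the NNLO charm
calculations for $K^+\to\pi^+\nu\bar\nu$ \cite{bghn} and $K_L\to\mu^+\mu^-$
\cite{gh}, since these treat the same two boxes for $m\ll M_W$. For
$m^2\ll Q^2$ and $i=\nu,\ell$ write
\begin{equation}
T_i^0-T_i^m=\frac{G_i(Q^2)}{Q^2},\qquad G_i=m^2(Q)\,\tau_i,\qquad
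\tau_i=1+\tau_{1i}\,a_s(Q)+\tau_{2i}\,a_s^2(Q).
\end{equation}
There are no further logarithms at this power, because the operator
$m^2\bar s_L\gamma_\alpha d_L$ is renormalised multiplicatively. In this
subsection $f$ is kept arbitrary and includes the quark of mass $m$, whose
loop contributes to $\tau_{2i}$ only through $f$.

In the effective theory of \cite{bghn,gh} one has
$M_W^2\av{T_i^0-T_i^m}=m^2(\mu)\,(c_i+r_i)$. The matrix element $r_i$ does not
depend on $M_W$, and the Wilson coefficient $c_i$ obeys
\begin{equation}
\frac{d\,(m^2c)}{d\ln\mu^2}=m^2\hat\gamma,\qquad
\hat\gamma=-1+\hat\gamma_1a_s+\hat\gamma_2a_s^2,\qquad
c\,\big|_{\mu=M_W}=c_0+c_1a_s .
\end{equation}
The published coefficients are collected in Tab.~\ref{tab:charm}. The mass
runs according to $d\ln m/d\ln\mu^2=-\gamma_m$, with
$\gamma_m=4a_s+\gamma_{m1}a_s^2$ and $\gamma_{m1}=\frac{202}3-\frac{20}9f$.

\begin{table}[ht]
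\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|cccc}
 & $c_0$ & $c_1$ & $\hat\gamma_1$ & $\hat\gamma_2$\\\hline
$\nu$ & $-\frac94$ & $-\frac{40}3-\frac43\pi^2$ & $\frac43$ &
 $-145+\frac{272}3\zeta_3+\frac{38}9f$\\
$\ell$ & $-\frac12$ & $-\frac{104}3-\frac43\pi^2$ & $-\frac{56}3$ &
 $-\frac{3379}9+136\zeta_3+\frac{130}9f$
\end{tabular}
\caption{Box coefficients of \cite{bghn,gh}, rescaled to
$\hat\gamma=-1+{\cal O}(a_s)$. In the notation of these papers
$c_1=C_\nu^{B(2)}/16$, $\hat\gamma_2=\gamma_\nu^{B(2)}/8$ and
$c_1=-C_\mu^{B(2)}/4$, $\hat\gamma_2=-\gamma_\mu^{B(2)}/8$. The entries belong
to the scheme of \cite{bb}, in which the triple Dirac products reduce to
$16-4\epsilon$ and $4-8\epsilon$.}
\label{tab:charm}
\end{table}

Differentiate $M_W^2\av{T^0-T^m}$ with respect to $\ln M_W^2$. The resulting
integral is dominated by $Q\sim M_W$:
\begin{equation}
\int_0^\infty\!dQ^2\frac{2M_W^4}{(Q^2+M_W^2)^3}\,G(Q^2)
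=G-G'+\frac{\pi^2}6G''+{\cal O}(a_s^3).
\end{equation}
The primes denote $d/d\ln Q^2$ at $Q=M_W$, and I have used
$\int_0^\infty dz\,2z^s/(1+z)^3=\Gamma(1+s)\Gamma(2-s)$. In the effective
theory the same derivative equals
$-m^2(\hat\gamma+2\gamma_mc+\beta_0c_1a_s^2)$ at $\mu=M_W$. Comparing powers
of $a_s$ one finds
\begin{align}
\tau_1&=-\hat\gamma_1-8(1+c_0),\nonumber\\
\tau_2&=-\hat\gamma_2-2\gamma_{m1}(1+c_0)
-(8+\beta_0)\big(\tau_1+c_1+\tfrac43\pi^2\big),
\end{align}
that is
\begin{align}
\tau_{1\nu}&=\tfrac{26}3, &
\tau_{2\nu}&=402-\tfrac{272}3\zeta_3-\tfrac{116}9f,\nonumber\\
\tau_{1\ell}&=\tfrac{44}3, &
\tau_{2\ell}&=\tfrac{6193}9-136\zeta_3-\tfrac{230}9f .
\end{align}
From \eq{tl} one has $\tau_A=(4\tau_\nu-\tau_\ell)/3$. For $\mu=Q$ and to
first order in $m^2/Q^2$ this gives
\begin{equation}
R-R^0=-\frac{m^2}{Q^2}\,\frac{\tau_A-R^0\tau_\ell}{T^0_\ell}
=\frac{m^2}{Q^2}\,a^2\left[\frac23\beta_0+\frac{70}{27}-\frac{34}9\zeta_3\right].
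\label{slope}
\end{equation}
There are two checks. The term of order $a$ cancels, as \eq{j} requires.
Further, the expansion of \eq{r} around $\xi=1$ gives
$\frac{\beta_0}{12}(6+2)\bx=\frac23\beta_0\bx$. This agrees with the $\beta_0$
term of \eq{slope}, which stems from the three-loop anomalous dimensions.

The outcome is
\begin{equation}
\kappa(\xi)=\frac72+\kappa'\,\bx+\bx^2h(\xi),\qquad
\kappa'=\frac{70}{27}-\frac{34}9\zeta_3=-1.949 . \label{kappa}
\end{equation}
The function $h$ grows at most logarithmically for $\xi\to1$. It is regular at
$\xi=0$, because the lowest cut in $q^2$ starts at $m^2$. It is the only
quantity at order $\alpha_s^2$ which I have neither calculated nor bounded.

\section{CKM elements from the top contribution}\label{sect:num}

\subsection{$X_t$}

Inserting Eqs.~(\ref{r}) and (\ref{kappa}) into \eq{id} one arrives at the
NNLO formula
\begin{equation}
X=Z+(4-6a)\,B_\ell+\frac34a^2\left[\rho-\av{\xi\bx^2h}
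-\frac1{18}\av{\Omega^0-\xi\Omega^t}\right]+{\cal O}(a^3), \label{main}
\end{equation}
where $Z$ and $B_\ell$ are the three-loop results of \cite{hms} and
\begin{equation}
\rho=\frac72\av{\bx}-\kappa'\av{\xi\bx}-\frac{\beta_0}{12}
\left[(13+6L)\av{\bx}+6\ln x+6\av{\xi L_\xi}
-2\av{\bx^2L_\xi/\xi}\right]. \label{rho}
\end{equation}
From here on $\xi$ refers to $m=m_t$. The averages follow from partial
fractions in $Q^2$. With $\Lambda=\Li(1-1/x)$ they are
\begin{align}
\av{\bx}&=\frac x{x-1}-\frac{x\ln x}{(x-1)^2}&&=0.72079,\nonumber\\
\av{\xi\bx}&=\frac{x(x+1)\ln x}{(x-1)^3}-\frac{2x}{(x-1)^2}&&=0.13703,\nonumber\\
\av{\xi L_\xi}&=\frac{x\Lambda-\ln x}{(x-1)^2}&&=0.27516,\nonumber\\
\av{\bx^2L_\xi/\xi}&=x\Big[\frac{\pi^2}6-\Lambda-\frac{\ln x}{x-1}\Big]
-\frac{x(\ln x-\Lambda)}{(x-1)^2}&&=0.64046 .
\end{align}
To allow a direct comparison with \eq{old}, all numbers use the input of
\cite{bgs2}: $m_t(m_t)=162.83\gev$, $M_W=80.36\gev$ and
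$\alpha_s(M_Z)=0.1179$. For $\mu=m_t$ this gives $x=4.1057$,
$\Lambda=0.99043$, $a_s=0.008628$ and $\rho=-8.847$.

The expansions in Eqs.~(25)--(29), (43) and (44) of \cite{hms} yield, at
$\mu=m_t$,
\begin{gather*}
C_A^{W,t,(2)}=-0.650,\qquad C_A^{W,c,(2)}=-10.718,\\
C_A^{Z,t,(2)}=-0.04,\qquad C_A^{Z,t,\rm tria.}=-5.92,\qquad
C_A^{Z,c,\rm tria.}=-2.50 .
\end{gather*}
Subtracting the charm from the top terms and including the lower orders one has
\begin{align}
Z&=0.76290+0.5105\,a_s-6.92\,a_s^2,\nonumber\\
B_\ell&=0.18020+0.7270\,a_s+20.14\,a_s^2 .
\end{align}
Then \eq{main} becomes
\begin{equation}
X=1.48369-0.9063\,a_s+X_2\,a_s^2,\qquad
X_2=-50.0-1.05\,\bar h+\delta_t . \label{x2}
\end{equation}
Here $\bar h$ is the mean of $h$ with the positive weight $\xi\bx^2$, whose
average is $\av{\xi\bx^2}=0.0872$. The term $\delta_t$ is the top loop in $R$,
and $|\delta_t|\le3.7$ by \eq{omega}. For $\bar h=\delta_t=0$ the NNLO
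correction is $-0.0037$, about half of the NLO correction, and $X=1.4721$.

\subsection{The uncertainty of $X_t$}

The top loop $\delta_t$ changes $X$ by less than $0.0003$. Each unit of
$\bar h$ changes it by $8\cdot10^{-5}$. To judge the size of $\bar h$, note
that the two known coefficients in \eq{kappa} are $3.5$ and $-1.9$. One can
also treat the $\beta_0$ term of \eq{r}, which is known completely, in the
same way as $\kappa$. Its analogue of $\bar h$ is $-0.8$ for $\mu^2=Q^2+m^2$,
and $3.9$ for the less natural choice $\mu^2=Q^2$. I adopt $|\bar h|\le10$,
which corresponds to $\pm0.0008$ in $X$. This range is an estimate, not a
proven bound. The remainder would reach the error in \eq{old} only for
$|\bar h|\simeq200$.

The dependence on $\mu$ is fixed by the renormalisation group and is not
affected by $h$. With a dot for $x\,d/dx$ it reads
\begin{equation}
X=X_0+a_s\big(X_1+8L\dot X_0\big)+a_s^2\Big[X_2
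+L\Big(44\dot X_0+8\dot X_1+\frac{23}3X_1\Big)
+L^2\Big(32\ddot X_0+\frac{100}3\dot X_0\Big)\Big],
\end{equation}
where the $X_n$ are the coefficients for $L=0$ and $\dot X_2\simeq-18.5$ near
the physical $x$. Tab.~\ref{tab:mu} shows the result over the range of scales
used in \cite{bgs2}. At NNLO it stays within about $0.001$ of $1.472$.

\begin{table}[ht]
\centering
\begin{tabular}{ccc|ccc}
$\mu$ [GeV] & $\alpha_s(\mu)$ & $m_t(\mu)$ [GeV] & LO & NLO & NNLO\\\hline
60 & 0.1259 & 176.96 & 1.6307 & 1.4578 & 1.4719\\
80 & 0.1203 & 172.55 & 1.5843 & 1.4681 & 1.4710\\
162.83 & 0.1084 & 162.83 & 1.4837 & 1.4759 & 1.4721\\
320 & 0.0992 & 154.89 & 1.4029 & 1.4682 & 1.4726
\end{tabular}
\caption{Scale dependence of $X$ for $\bar h=\delta_t=0$. The three-loop
running of $m_t$ is used in all columns. The NLO spread is then about half of
the one in \eq{old}.}
\label{tab:mu}
\end{table}

Adding $0.001$ from the scale dependence and $0.001$ from $\bar h$ and
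$\delta_t$ linearly, one finds
\begin{equation}
X=(1.472\pm0.002)\left(\frac{m_t(m_t)}{162.83\gev}\right)^{1.12}
\left(\frac{\alpha_s(M_Z)}{0.1179}\right)^{-0.01}.
\end{equation}
The electroweak correction of \cite{bgs1}, applied as in \cite{bgs2}, adds
$0.001$:
\begin{equation}
X_t=1.473\pm0.002_{\rm QCD}\pm0.002_{\rm EW}. \label{new}
\end{equation}
The central value lies in the upper part of the range in \eq{old}. The NNLO
correction at $\mu=m_t$ is as large as the whole NLO scale error of
\cite{bbgk}.

The estimate of $\bar h$ can be removed in the future without any three-loop
calculation. The two-loop coefficient functions for heavy-quark production by
charged currents are now available with their full mass dependence
\cite{dis}. The first moment of $F_3$ gives $T_A^t$, which can be inserted
into the first form of \eq{id}. I have not carried out this integration.

\subsection{$K\to\pi\nu\bar\nu$ and the unitarity triangle}

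Replacing \eq{old} by \eq{new} and keeping all other input of \cite{bgs2}
moves the central predictions from $7.73\cdot10^{-11}$ and
$2.59\cdot10^{-11}$ to
\begin{equation}
Br(K^+\to\pi^+\nu\bar\nu)=7.81\cdot10^{-11},\qquad
Br(K_L\to\pi^0\nu\bar\nu)=2.63\cdot10^{-11}.
\end{equation}
The errors from the QCD corrections to $X_t$ shrink from $0.12$ to $0.015$ and
from $0.06$ to $0.007$, respectively, in units of $10^{-11}$. The parametric
errors, which dominate both predictions today, are unchanged. So are the
errors from the charm and long-distance \cite{ims} contributions to the $K^+$
decay. The same $X_t$ enters all $b\to s\nu\bar\nu$ and $b\to d\nu\bar\nu$
rates.

For a given charm contribution the two kaon rates determine
$X_t\,{\rm Re}\,\lambda_t$ and $X_t\,{\rm Im}\,\lambda_t$. The angle $\beta$ is
therefore insensitive to $X_t$. The product $|V_{ts}V_{td}|$ scales as
$1/X_t$, and so does the height $\bar\eta$ of the unitarity triangle at fixed
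$V_{cb}$ and $V_{us}$. The uncertainty of these quantities from the QCD
corrections to $X_t$ is now
\begin{equation}
\frac{\delta|V_{ts}V_{td}|}{|V_{ts}V_{td}|}
=\frac{\delta\bar\eta}{\bar\eta}=0.0014
\end{equation}
instead of $0.012$. With \eq{old} this error exceeded the $1.0\%$ left by the
NNLO charm calculation \cite{n,bghn}. It is now seven times smaller than that,
and also smaller than the $0.5\%$ caused by an error of $0.7\gev$ in the top
mass.

\begin{thebibliography}{99}
\small

\bibitem{na62} NA62 Collaboration, arXiv:2607.16413.

\bibitem{n} U.~Nierste, \emph{Quark mixing and CP violation --- the CKM
matrix}, arXiv:hep-ph/0511125.

\bibitem{bghn} A.~J.~Buras, M.~Gorbahn, U.~Haisch and U.~Nierste,
Phys.\ Rev.\ Lett.\ {\bf 95}, 261805 (2005);
JHEP {\bf 0611}, 002 (2006) [arXiv:hep-ph/0603079], Sect.~7.

\bibitem{il} T.~Inami and C.~S.~Lim, Prog.\ Theor.\ Phys.\ {\bf 65}, 297
(1981).

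\bibitem{bb} G.~Buchalla and A.~J.~Buras, Nucl.\ Phys.\ B {\bf 398}, 285
(1993); {\bf 400}, 225 (1993); {\bf 412}, 106 (1994); {\bf 548}, 309 (1999).

\bibitem{mu} M.~Misiak and J.~Urban, Phys.\ Lett.\ B {\bf 451}, 161 (1999).

\bibitem{bgs1} J.~Brod, M.~Gorbahn and E.~Stamou, Phys.\ Rev.\ D {\bf 83},
034030 (2011) [arXiv:1009.0947].

\bibitem{bgs2} J.~Brod, M.~Gorbahn and E.~Stamou, arXiv:2105.02868.

\bibitem{bbgk} A.~J.~Buras, D.~Buttazzo, J.~Girrbach-Noe and R.~Knegjens,
JHEP {\bf 1511}, 033 (2015) [arXiv:1503.02693].

\bibitem{hms} T.~Hermann, M.~Misiak and M.~Steinhauser, JHEP {\bf 1312}, 097
(2013) [arXiv:1311.1347].

\bibitem{ms} A.~Sirlin, Rev.\ Mod.\ Phys.\ {\bf 50}, 573 (1978).
W.~J.~Marciano and A.~Sirlin, Phys.\ Rev.\ Lett.\ {\bf 96}, 032002 (2006).

\bibitem{sr} K.~G.~Chetyrkin, S.~G.~Gorishny, S.~A.~Larin and F.~V.~Tkachov,
Phys.\ Lett.\ B {\bf 137}, 230 (1984).
S.~G.~Gorishny and S.~A.~Larin, Phys.\ Lett.\ B {\bf 172}, 109 (1986).

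\bibitem{bvn} J.~Bl\"umlein and W.~L.~van Neerven, Phys.\ Lett.\ B {\bf 450},
417 (1999) [arXiv:hep-ph/9811351].

\bibitem{bbb} M.~Neubert, Phys.\ Rev.\ D {\bf 51}, 5924 (1995).
P.~Ball, M.~Beneke and V.~M.~Braun, Nucl.\ Phys.\ B {\bf 452}, 563 (1995).

\bibitem{gh} M.~Gorbahn and U.~Haisch, Phys.\ Rev.\ Lett.\ {\bf 97}, 122002
(2006) [arXiv:hep-ph/0605203], Eq.~(5).

\bibitem{dis} \emph{Heavy-Quark Charged-Current Deep-Inelastic Scattering at
NNLO in QCD}, arXiv:2612.34976, and references therein.

\bibitem{ims} G.~Isidori, F.~Mescia and C.~Smith, Nucl.\ Phys.\ B {\bf 718},
319 (2005) [arXiv:hep-ph/0503107].

\end{thebibliography}

\end{document}
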